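\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Theor}{Theorem}[subsection]
\newtheorem{Lemma}[Theor]{Lemma}
\newtheorem{Prop}[Theor]{Proposition}
\newtheorem{Def}[Theor]{Definition}
\newtheorem{Ex}[Theor]{Example}
\newtheorem{Rem}[Theor]{Remark}
\newtheorem*{Rem*}{Remark}
\newtheorem*{Conv*}{Conventions}
\newtheorem*{Plan}{Plan of the proof}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title{\bfseries A K\"unneth proof of the holomorphic Atiyah--Bott formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

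\begin{document}
\maketitle

\begin{abstract}
\noindent Given an endomorphism $f$ of a smooth proper variety whose graph is
transversal to the diagonal, and a perfect complex $E$ with a morphism
$f^*E\to E$, we give a short proof of the Atiyah--Bott fixed point formula over
an algebraically closed field of any characteristic. The argument takes place in
the ordinary derived category. It rests on finiteness of coherent cohomology,
the K\"unneth formula and the five lemma, and it does not appeal to higher
categories, to Serre or Grothendieck duality, or to residues.
\end{abstract}

\tableofcontents

\section*{Introduction}

Lefschetz's theorem \cite{Lef} computes the alternating trace of a self-map of a
compact manifold on cohomology as a sum of indices of its fixed points. Atiyah
and Bott \cite{AB} extended it to elliptic complexes. For the Dolbeault complex
of a holomorphic vector bundle their result makes sense in algebraic geometry,
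where it is also known as the Woods Hole formula.

We consider this formula in the generality of Kondyrev and Prikhodko
\cite[Theorem 3.1.2]{KP}. Let $X$ be a smooth proper variety over an
algebraically closed field $k$, and let $f\colon X\to X$ be a morphism whose
graph meets the diagonal transversally. A perfect complex $E$ with a morphism
$b\colon f^*E\to E$ has a Lefschetz number
\[
L(E,b):=\Tr\Bigl(\Gamma(X,E)\xrightarrow{\ f^*\ }\Gamma(X,f^*E)
\xrightarrow{\ b\ }\Gamma(X,E)\Bigr)\in k,
\]
and at each fixed point $x$ the morphism $b$ gives an endomorphism $b_x$ of the
derived fibre of $E$. The formula states that
\[
L(E,b)=\sum_{x=f(x)}\frac{\Tr(b_x)}{\det(1-d_xf)}.
\]

The main difficulty is to show that the global trace depends only on the local
ones. This is usually done with a duality theorem or with the functoriality of
categorical traces. We show that it follows from an elementary comparison of the
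two projections $p,q\colon X\times X\to X$.

\paragraph*{Plan of the paper.}
In the first section we attach to a perfect complex $N$ on $X\times X$ the
complex $W(N)=(p_*N^\vee)^\vee$ on $X$ and a natural map
\[
\theta_N\colon H^0(X,W(N))^*\longrightarrow\Hom(q_*N,\OO_X).
\]
For an external product this map is bijective by the K\"unneth formula. The five
lemma then shows that it is bijective for the diagonal $\OO_\Delta$.

In the second section we take the functional $t$ that corresponds to the
identity of $q_*\OO_\Delta=\OO_X$. By naturality of $\theta$, it restricts to
the trace on $\End\Gamma(X,E)$ for every $E$. Pulling back to the graph of $f$
gives an identity $L(E,b)=\int\ch(E,b)$.

In the third section transversality turns this identity into
$L(E,b)=\sum_x\lambda_x\Tr(b_x)$, with constants $\lambda_x$ independent of
$(E,b)$. A skyscraper sheaf determines the constants.

\begin{Rem*}
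The algebraic proofs of Illusie \cite[Expos\'e III, \S6]{SGA5} and Taelman
\cite[Appendix A]{Tae} are based on Grothendieck--Serre duality and on a local
calculation with the duality isomorphisms. The approaches of Polishchuk
\cite{Pol}, Ben-Zvi and Nadler \cite{BN}, and Kondyrev and Prikhodko \cite{KP}
are based on traces of dg or higher categories.

Several of our ideas come from earlier work. Intersecting the graph with the
diagonal is the classical method. The intermediate identity $L=\int\ch$ and the
use of skyscraper sheaves to find the weights are taken from \cite{KP}, although
we use no result of that paper. The resolution of the diagonal is standard
(compare \cite[\S3.4]{BVdB}). It is also known, for smooth proper dg algebras,
that duality can be recovered from the dual of the diagonal \cite{Shk}. Our
contribution is to isolate in Proposition~\ref{prop:theta} the small part of
duality that the formula needs, in a form that can be proved in a few lines and
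applied without identifying a dualizing complex.
\end{Rem*}

\begin{Conv*}\
\\
1) The field $k$ is algebraically closed, and $X$ is a smooth proper variety of
dimension $n$ over $k$. For a smooth variety $Y$ we write $D(Y)$ for the bounded
derived category of coherent sheaves, and we put $D(k):=D(\Spec k)$. The objects
of $D(Y)$ are the perfect complexes, that is, the dualizable quasi-coherent
complexes. All functors are derived. In particular $\Gamma:=R\Gamma(X,-)$, and
$E_x:=x^*E$ is the derived fibre at a closed point $x$.

\medskip\noindent
2) For $B\in D(Y)$ we denote by $B^\vee$ its dual and by
$\ev_B\colon B\otimes B^\vee\to\OO_Y$ the evaluation. We identify $\Hom(C,B)$
with $H^0(Y,B\otimes C^\vee)$. The assignment $v\mapsto\ev_B\circ(v\otimes1)$ is
a bijection $\Hom(C,B)\to\Hom(C\otimes B^\vee,\OO_Y)$, and the transpose $v^\vee$
is characterized by
\begin{equation}\label{eq:transpose}
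\ev_B\circ(v\otimes1)=\ev_C\circ(1\otimes v^\vee).
\end{equation}
For $V\in D(k)$ the morphism $\ev_V$ induces on $H^0(V\otimes V^\vee)=\End(V)$
the trace $\Tr(u)=\sum_i(-1)^i\tr H^i(u)$. We identify morphisms $V\to k$ with
linear functionals on $H^0(V)$.

\medskip\noindent
3) Let $p,q\colon X\times X\to X$ be the first and second projections, let
$\Delta$ be the diagonal, and put $\OO_\Delta:=\Delta_*\OO_X$ and
$A\boxtimes B:=p^*A\otimes q^*B$. Since $X$ is proper, $p_*$, $q_*$ and $\Gamma$
preserve bounded coherent complexes \cite[3.2.1]{EGA}. Write
$e_A\colon\Gamma(A)\otimes\OO_X\to A$ for the counit of adjunction. The
\textbf{K\"unneth formula} says that the morphisms
\[
A\otimes\Gamma(B)\longrightarrow p_*(A\boxtimes B),\qquad
\Gamma(A)\otimes B\longrightarrow q_*(A\boxtimes B),
\]
adjoint to $1\boxtimes e_B$ and $e_A\boxtimes1$ respectively, are isomorphisms.
It combines the projection formula with flat base change
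\cite[II.5.6, II.5.12]{RD}. We use these isomorphisms as identifications.
\end{Conv*}

\section{Complexes on $X\times X$}

\subsection{Resolving the diagonal}

We first recall why the diagonal can be built from external products.

\begin{Lemma}\label{lem:diagonal}
In $D(X\times X)$ the sheaf $\OO_\Delta$ is a direct summand of a bounded complex
whose terms are finite sums of sheaves $A\boxtimes B$, with $A$ and $B$ coherent
on $X$.
\end{Lemma}

\begin{proof}
Every coherent sheaf $K$ on $X\times X$ is a quotient of such a sum. For
projective $X$ this is Serre's theorem. In general, cover $X$ by finitely many
affine opens $U_i$, and let $I_i$ be the ideal of $X\setminus U_i$. Recall that,
for a coherent ideal $J$ on a noetherian scheme, a section of a coherent sheaf
$K$ outside $V(J)$ extends to a homomorphism $J^r\to K$ for some $r$
\cite[Tag 01YB]{Stacks}. Apply this with $J=I_i\boxtimes I_j$, for which
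$J^r=I_i^r\boxtimes I_j^r$, to finitely many generators of $K$ on each
$U_i\times U_j$. This gives the required surjection.

Hence $\OO_\Delta$ has a resolution $\cdots\to P_1\to P_0$ by such sums. For
$m>3n$, put $P:=(P_m\to\cdots\to P_0)$ and $K:=\ker(P_m\to P_{m-1})$. There is a
distinguished triangle
\[
K[m]\longrightarrow P\longrightarrow\OO_\Delta\longrightarrow K[m+1].
\]
The sheaf $\OO_\Delta$ locally has a free resolution of length $n$, and
$\dim(X\times X)=2n$, so $\Ext^{m+1}(\OO_\Delta,K)=0$. Thus the triangle splits.
\end{proof}

\subsection{Comparing the two projections}

\begin{Def}
For $N\in D(X\times X)$ put $W(N):=(p_*N^\vee)^\vee\in D(X)$, and let
\[
\delta_N\colon N\longrightarrow p^*W(N)
\]
be the transpose of the counit $p^*p_*N^\vee\to N^\vee$. Since
$q_*p^*W(N)=\Gamma W(N)\otimes\OO_X$, we can define
\[
\theta_N\colon\Hom(\Gamma W(N),k)\longrightarrow\Hom(q_*N,\OO_X),
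\qquad \theta_N(s):=(s\otimes1)\circ q_*\delta_N.
\]
The functor $W$ is covariant and exact, and $\delta_N$ and $\theta_N$ are natural
in $N$.
\end{Def}

\begin{Ex}\label{ex:product}
Let $N=A\boxtimes B^\vee$ with $A,B\in D(X)$, and put $V:=\Gamma(B)$. By the
K\"unneth formula $p_*N^\vee=A^\vee\otimes V$, with counit $1\boxtimes e_B$.
Therefore
\begin{equation}\label{eq:delta}
W(N)=A\otimes V^\vee,\qquad \delta_N=1\boxtimes e_B^\vee,
\end{equation}
and $q_*\delta_N$ is the morphism
$1\otimes e_B^\vee\colon\Gamma(A)\otimes B^\vee\to
\Gamma(A)\otimes V^\vee\otimes\OO_X$.

A morphism $\Gamma W(N)=\Gamma(A)\otimes V^\vee\to k$ has the form
$\ev_V\circ(u\otimes1)$ for a unique $u\colon\Gamma(A)\to V$. By
\eqref{eq:transpose},
\begin{equation}\label{eq:theta}
\theta_N\bigl(\ev_V\circ(u\otimes1)\bigr)
=\ev_V\circ(u\otimes e_B^\vee)
=\ev_B\circ\bigl((e_B\circ u)\otimes1\bigr).
\end{equation}
So $\theta_N$ is identified with the map $u\mapsto e_B\circ u$ from
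$\Hom(\Gamma(A),\Gamma(B))$ to $\Hom(\Gamma(A)\otimes\OO_X,B)$. This map is
bijective by adjunction.
\end{Ex}

\begin{Prop}\label{prop:theta}
The map $\theta_N$ is bijective when $N$ is an external product and when
$N=\OO_\Delta$.
\end{Prop}

\begin{proof}
Consider the class of those $N$ for which $\theta_{N[i]}$ is bijective for all
$i\in\mathbb Z$. It contains the external products by Example~\ref{ex:product},
and it is closed under shifts, finite sums and direct summands. The source and
target of $\theta$ are cohomological functors of $N$, so by the five lemma the
class is closed under cones. By Lemma~\ref{lem:diagonal} it contains
$\OO_\Delta$.
\end{proof}

\section{Traces and the diagonal}

\subsection{The universal trace}

Since $q_*\OO_\Delta=\OO_X$, Proposition~\ref{prop:theta} allows the following
definition.

\begin{Def}
The \textbf{universal trace} is the morphism
$t\colon\Gamma W(\OO_\Delta)\to k$ such that
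$\theta_{\OO_\Delta}(t)=\mathrm{id}_{\OO_X}$.
\end{Def}

For $E\in D(X)$ let $\eps_E\colon E\boxtimes E^\vee\to\OO_\Delta$ be the morphism
adjoint to $\ev_E\colon\Delta^*(E\boxtimes E^\vee)\to\OO_X$. Putting
$V:=\Gamma(E)$, we have $\Gamma W(E\boxtimes E^\vee)=V\otimes V^\vee$ by
\eqref{eq:delta}.

\begin{Prop}\label{prop:universal}
The composite
$V\otimes V^\vee\xrightarrow{\ \Gamma W(\eps_E)\ }\Gamma W(\OO_\Delta)
\xrightarrow{\ t\ }k$
is $\ev_V$.
\end{Prop}

\begin{proof}
Put $N:=E\boxtimes E^\vee$. The K\"unneth isomorphism $V\otimes E^\vee\to q_*N$
is adjoint to $e_E\boxtimes1$, which restricts to $e_E\otimes1$ on the diagonal.
Hence $q_*\eps_E=\ev_E\circ(e_E\otimes1)$. Using naturality of $\theta$, and then
\eqref{eq:theta} with $u=1$, we get
\[
\theta_N\bigl(t\circ\Gamma W(\eps_E)\bigr)
=\theta_{\OO_\Delta}(t)\circ q_*\eps_E
=\ev_E\circ(e_E\otimes1)
=\theta_N(\ev_V).
\]
The claim follows because $\theta_N$ is injective.
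\end{proof}

\begin{Rem}
One can identify $W(\OO_\Delta)$ with $\omega_X[n]$, and then $t$ plays the role
of Serre's trace. We will not need this.
\end{Rem}

\subsection{Calculating the Lefschetz number}

Let $f\colon X\to X$ be any morphism and let
$\gamma:=(\mathrm{id},f)\colon X\to X\times X$ be its graph. Since
$p\gamma=\mathrm{id}$ and $q\gamma=f$, we have $\gamma^*p^*W(N)=W(N)$ and
\[
H^0\bigl(X,\gamma^*(E\boxtimes E^\vee)\bigr)=H^0(X,E\otimes f^*E^\vee)
=\Hom(f^*E,E).
\]

\begin{Def}
The \textbf{character} $\ch(E,b)\in H^0(X,\gamma^*\OO_\Delta)$ of a morphism
$b\colon f^*E\to E$ is the image of $b$ under $\gamma^*\eps_E$. The
\textbf{integral} is the composite
\[
\int\colon H^0(X,\gamma^*\OO_\Delta)
\xrightarrow{\ \gamma^*\delta_{\OO_\Delta}\ }H^0(X,W(\OO_\Delta))
\xrightarrow{\ t\ }k.
\]
It depends only on $X$ and $f$.
\end{Def}

\begin{Prop}\label{prop:global}
For every $E\in D(X)$ and every $b\colon f^*E\to E$ we have
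$L(E,b)=\int\ch(E,b)$.
\end{Prop}

\begin{proof}
Put $N:=E\boxtimes E^\vee$ and $V:=\Gamma(E)$, and consider the diagram
\[
\begin{CD}
\Hom(f^*E,E) @>{\gamma^*\delta_N}>> \End(V) @>{\Tr}>> k\\
@V{\gamma^*\eps_E}VV @VV{W(\eps_E)}V @|\\
H^0(X,\gamma^*\OO_\Delta) @>>{\gamma^*\delta_{\OO_\Delta}}>
H^0(X,W(\OO_\Delta)) @>>{t}> k.
\end{CD}
\]
The left square commutes by naturality of $\delta$, and the right square commutes
by Proposition~\ref{prop:universal}. The lower route sends $b$ to
$\int\ch(E,b)$.

By \eqref{eq:delta} we have $\gamma^*\delta_N=1\otimes(f^*e_E)^\vee$. This sends
$b$ to $b\circ f^*e_E\in\Hom(V\otimes\OO_X,E)=\End(V)$. Now $f^*e_E$ is adjoint
to the pullback map $V\to\Gamma(f^*E)$, so this endomorphism is the composite
$V\to\Gamma(f^*E)\to V$ that defines $L(E,b)$. Thus the upper route sends $b$ to
$L(E,b)$.
\end{proof}

\section{The holomorphic Atiyah--Bott formula}

\begin{Conv*}
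From now on the graph of $f$ meets the diagonal transversally. Equivalently,
$1-d_xf$ is invertible at every fixed point $x$. The fixed point scheme
$X^f:=\gamma^{-1}(\Delta)$ then has zero tangent spaces, so it is a finite
reduced set of points.
\end{Conv*}

\subsection{Statement of the formula}

For $b\colon f^*E\to E$ and a fixed point $x$, we regard $b_x$ as an endomorphism
of $E_x$ through the identification $(f^*E)_x=E_{f(x)}=E_x$.

\begin{Theor}[Holomorphic Atiyah--Bott formula]\label{thm:AB}
For every perfect complex $E$ on $X$ and every morphism $b\colon f^*E\to E$,
\[
L(E,b)=\sum_{x=f(x)}\frac{\Tr(b_x)}{\det(1-d_xf)}.
\]
\end{Theor}

\begin{Ex}
Neither $f$ nor $b$ has to be invertible. If $X$ is defined over a finite field
$\mathbb F\subset k$ and $f$ is the associated Frobenius endomorphism, then
$df=0$. Taking $E=\OO_X$ gives the familiar equality
$\sum_i(-1)^i\tr\bigl(f^*\mid H^i(X,\OO_X)\bigr)=\#X(\mathbb F)$ in $k$.
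\end{Ex}

\subsection{Proof of the formula}

\begin{Plan}
We write the identity of Proposition~\ref{prop:global} in coordinates indexed by
the fixed points. The coordinates of the character are the local traces, and
those of the integral are the inverse determinants.
\end{Plan}

\begin{Lemma}\label{lem:local}
There is an isomorphism $H^0(X,\gamma^*\OO_\Delta)\simeq\bigoplus_{x=f(x)}k$
which, for every $(E,b)$, takes $\ch(E,b)$ to $(\Tr(b_x))_x$.
\end{Lemma}

\begin{proof}
The cohomology sheaves of $\gamma^*\OO_\Delta$ are supported on the finite set
$X^f$, so they have no higher cohomology. The zeroth one is $\OO_{X^f}$. Hence
$H^0(X,\gamma^*\OO_\Delta)=H^0(X^f,\OO_{X^f})=\bigoplus_xk$.

For a fixed point $x$ we have $\gamma\circ x=\Delta\circ x$. The $x$-coordinate
of a class is obtained by restricting it to $x$ and applying the map
$x^*\Delta^*\Delta_*\OO_X\to x^*\OO_X=k$ induced by the counit. By the definition
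of $\eps_E$, the composite of this map with $x^*\Delta^*\eps_E$ is $\ev_{E_x}$.
So the $x$-coordinate of $\ch(E,b)$ is $\ev_{E_x}(b_x)=\Tr(b_x)$.
\end{proof}

Let $\lambda_x\in k$ be the integral of the basis vector indexed by $x$.
Proposition~\ref{prop:global} and Lemma~\ref{lem:local} give, for every $(E,b)$,
\begin{equation}\label{eq:weights}
L(E,b)=\sum_{x=f(x)}\lambda_x\Tr(b_x).
\end{equation}

\begin{Prop}\label{prop:weights}
For every fixed point $x$ we have $\lambda_x=1/\det(1-d_xf)$.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:AB}]
Substitute Proposition~\ref{prop:weights} into \eqref{eq:weights}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
Take $E:=x_*k$, which is perfect because $X$ is smooth, and let $b$ be adjoint to
the identity $E\to f_*E=E$. The induced endomorphism of $\Gamma(E)=k$ is the
identity, and the fibres of $E$ away from $x$ vanish. So \eqref{eq:weights} reads
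$1=\lambda_x\Tr(b_x)$, and it remains to compute $\Tr(b_x)$.

Let $z_1,\dots,z_n$ generate the maximal ideal $\mathfrak m$ of $R:=\OO_{X,x}$,
and write $f^*z_j=\sum_ia_{ij}z_i$ with $a_{ij}\in R$. Over $R$, the Koszul
complex $K(z)$ is a free resolution of $E$, and $K(f^*z)$ represents $f^*E$. The
exterior powers of the matrix $a=(a_{ij})$ form a chain map $K(f^*z)\to K(z)$.
This chain map represents $b$. Indeed, a morphism from a complex in nonpositive
degrees to the module $k$ is determined by its effect on $H^0$, and both
morphisms induce the quotient map $R/(f^*z)\to k$.

Modulo $\mathfrak m$ the differentials of both Koszul complexes vanish, so $b_x$
acts on $H^{-i}(E_x)$ by $\Lambda^ia(x)$. The matrix $a(x)$ describes $f^*$ on
$\mathfrak m/\mathfrak m^2$, so it is the transpose of $d_xf$. Therefore
\[
\Tr(b_x)=\sum_{i=0}^n(-1)^i\tr\Lambda^ia(x)=\det(1-a(x))=\det(1-d_xf).\qedhere
\]
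\end{proof}

\end{document}
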